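\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\mathrm{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}

\title[Zero density for Rankin--Selberg $L$-functions]{A short proof of the zero density estimate for families of Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a unitary cuspidal automorphic representation $\pi'$ of $\mathrm{GL}_{n'}$ over a number field. Humphries and Thorner proved an unconditional zero density estimate for $L(s,\pi\times\pi')$ as $\pi$ runs through an arbitrary family of cuspidal representations of $\mathrm{GL}_n$. We give a short proof of a stronger estimate, in which the cardinality of the family does not appear. The proof uses no large sieve, no mollifier, no Schur polynomials, and no progress towards the generalized Ramanujan conjecture.
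\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $F$ be a number field of absolute discriminant $D_F$. We write $\kF_n$ for the collection of cuspidal automorphic representations of $\GL_n(\A_F)$ whose central characters are unitary and trivial on the diagonal copy of $\R_{>0}$. Those $\pi\in\kF_n$ whose analytic conductor $C(\pi)$ is at most $Q$ form a finite set $\kF_n(Q)$ \cite[Corollary 9]{Brumley}. For $\cS\subseteq\kF_n$, put $\cS(Q)=\cS\cap\kF_n(Q)$. Given $\pi\in\kF_n$ and $\pi'\in\kF_{n'}$, we count the zeros of their Rankin--Selberg $L$-function, with multiplicity, by
\[
N_{\pi\times\pi'}(\sigma,T)=|\{\rho=\beta+i\gamma\colon L(\rho,\pi\times\pi')=0,\ \beta\geq\sigma,\ |\gamma|\leq T\}|.
\]
Throughout, implied constants may depend on $n$, $n'$, and $[F:\Q]$.

Bounds for the sum of $N_{\pi\times\pi'}(\sigma,T)$ over a family can often replace the generalized Riemann hypothesis. For trivial $\pi'$, they were obtained by Kowalski and Michel \cite{KM} under a hypothesis towards the generalized Ramanujan conjecture (GRC), and by Thorner and Zaman \cite{TZ} unconditionally. Brumley, Thorner, and Zaman \cite{BTZ} treated general $\pi'$, again under a hypothesis towards GRC. The first unconditional result in full generality is due to Humphries and Thorner \cite[Theorem 1.1]{HT}. It states that
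\begin{equation}
\label{eqn:HT}
\sum_{\pi\in\cS(Q)}N_{\pi\times\pi'}(\sigma,T)\ll_{\epsilon}\big(|\cS(Q)|^4\big(C(\pi')QT^{[F:\Q]}\big)^{6.15\max\{n^2,n'n\}}\big)^{1-\sigma+\epsilon}.
\end{equation}

Their proof expands the unramified coefficients of $L(s,\pi\times\pi')^{-1}$ in Schur polynomials and establishes a large sieve inequality for them in short intervals. Gallagher's lemma turns this into mean value estimates, which feed into zero detection with a mollifier. The ramified Euler factors are estimated separately, using the known bounds towards GRC. Pascadi and Thorner \cite[Theorem 1.3]{PT} later sharpened the large sieve by means of positive semi-definite covers of families and the explicit shape of the ramified Euler factors. In terms of
\begin{equation}
\label{eqn:H}
H=C(\pi')^{n}Q^{2n+n'}T^{n(n+n')[F:\Q]},
\end{equation}
they deduced that
\begin{equation}
\label{eqn:PT}
\sum_{\pi\in\cS(Q)}N_{\pi\times\pi'}(\sigma,T)\ll_{\epsilon}\big(D_F^{-n(n+n')}HT^4|\cS(Q)|^4\big)^{\frac{1-\sigma}{3-2\sigma}+\epsilon}.
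\end{equation}

The purpose of this article is to reach \eqref{eqn:HT} directly, without a large sieve or a mollifier. The argument gives the following bound.

\begin{theorem}
\label{thm:main}
Let $n,n'\geq 1$, $\pi'\in\kF_{n'}$, $Q,T\geq 1$, and $\epsilon>0$. If $H$ is given by \eqref{eqn:H}, then
\[
\sum_{\pi\in\kF_n(Q)}N_{\pi\times\pi'}(\sigma,T)\ll_{\epsilon}
\begin{cases}
H^{2(1-\sigma)+\epsilon}&\text{if $0\leq\sigma\leq 1$,}\\
H^{\frac{1-\sigma}{2\sigma-1}+\epsilon}&\text{if $\frac34\leq\sigma\leq 1$.}
\end{cases}
\]
\end{theorem}

\begin{corollary}
The estimate \eqref{eqn:HT} holds for all $\cS\subseteq\kF_n$, $\pi'\in\kF_{n'}$, $Q,T\geq1$, $0\leq\sigma\leq1$, and $\epsilon>0$. It remains true if the factor $|\cS(Q)|^4$ is deleted and $6.15$ is replaced by $6$.
\end{corollary}

\begin{proof}
We may assume that $|\cS(Q)|\geq1$. Since $H\leq(C(\pi')QT^{[F:\Q]})^{3\max\{n^2,n'n\}}$, both claims follow from the first bound in Theorem \ref{thm:main}.
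\end{proof}

As $\sigma\to1$, the second exponent in Theorem \ref{thm:main} agrees to first order with the one in \eqref{eqn:PT}, and the factor $T^4|\cS(Q)|^4$ is absent. Theorem \ref{thm:main} does not contain \eqref{eqn:PT}, which has a smaller exponent for $\sigma<1$ and retains a negative power of $D_F$.

The idea of the proof is as follows. If $L(\rho)=0$, then $L(s)/(s-\rho)$ is holomorphic at $\rho$, whereas its product with $1/L(s)$ has a pole of residue $1$. After smoothing, its inverse Mellin transform is therefore a weight against which the coefficients of $1/L(s)$ sum to about $1$. We add these relations over all zeros in the family, apply the Cauchy--Schwarz inequality, and estimate the resulting inner products by one contour shift. No sum or integral is truncated, the zeros need not be well spaced, and the ramified primes are treated like all the others.

Several ingredients come from earlier work. Pintz \cite{Pintz82} played $\zeta(s)/(s-\rho)$ against $1/\zeta(s)$ to show that a single zero forces large partial sums of the M\"obius function. Applying Cauchy--Schwarz to a sum over zeros is Hal\'asz's method \cite{HalaszTuran,Montgomery}. A version for $\zeta(s)$ that has a Gaussian kernel and no large sieve, but keeps the mollifier, appears in \cite{Pintz23}. The use of Rankin--Selberg $L$-functions to bound inner products within a family goes back to Duke and Kowalski \cite{DK}. The positive semi-definiteness behind Lemma \ref{lem:CS} is due to Lichtman and Pascadi \cite{LP}, who used it to count exceptions to GRC, and it was extended to handle $1/L(s)$ in \cite{PT}. Our contribution is the direct argument of Section \ref{sec:proof}, together with a quick derivation of this positivity from a classical lemma.

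\subsection*{Overview of the paper}
Section \ref{sec:L} states the standard facts that we quote, all of which are also used in \cite{HT}. Section \ref{sec:coeff} proves an inequality for the coefficients of $L(s,\pi\times\pi')^{-1}$, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. No result of \cite{HT}, \cite{LP}, or \cite{PT} is assumed.

\section{Properties of \texorpdfstring{$L$}{L}-functions}
\label{sec:L}

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}
The basic theory is in \cite{JPSS,MW}; see \cite[Section 3]{HarcosThorner} for a summary over number fields. If $\pi\in\kF_n$ has conductor $\mathfrak{q}_\pi$ and archimedean Langlands parameters $\nu_{j,\pi}(v)$, then its analytic conductor is
\[
C(\pi)=D_F^n\,\mathrm{N}\mathfrak{q}_\pi\prod_{v\mid\infty}\prod_{j=1}^n\big(3+|\nu_{j,\pi}(v)|^{[F_v:\R]}\big).
\]

Let $\pi\in\kF_n$ and $\pi'\in\kF_{n'}$. The function $L(s,\pi\times\pi')=L(s,\pi'\times\pi)$ is an Euler product over all prime ideals of $F$. Collecting ideals of equal norm, we write
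\begin{gather*}
L(s,\pi\times\pi')=\sum_{m\geq1}\frac{\lambda_{\pi\times\pi'}(m)}{m^s},\qquad
\frac{1}{L(s,\pi\times\pi')}=\sum_{m\geq1}\frac{\mu_{\pi\times\pi'}(m)}{m^s},\\
\log L(s,\pi\times\pi')=\sum_{m\geq2}\frac{b_{\pi\times\pi'}(m)}{m^s}.
\end{gather*}
These series converge absolutely for $\re(s)>1$. Put $r_{\pi\times\pi'}=1$ if $\pi'$ is the contragredient $\tilde\pi$, and $r_{\pi\times\pi'}=0$ otherwise. Then $(s-1)^{r_{\pi\times\pi'}}L(s,\pi\times\pi')$ is entire and has polynomial growth in vertical strips.

\subsection{Upper bounds and zeros}
By \cite{BH} and \cite[Lemma A.2]{Humphries}, the analytic conductor of $L(s,\pi\times\pi')$ at height $t$ is $O(\cC(t))$, where
\[
\cC(t)=C(\pi)^{n'}C(\pi')^{n}(1+|t|)^{nn'[F:\Q]}.
\]
Li's bound (\cite[Theorem 2]{Li}, in the form \cite[Lemma 3.2]{HarcosThorner}) gives, for $a,\epsilon>0$ and $t\in\R$,
\begin{equation}
\label{eqn:right}
L(1+a+it,\pi\times\pi')\ll_{a,\epsilon}\cC(t)^{\epsilon},\qquad \mathop{\mathrm{Res}}_{s=1}L(s,\pi\times\tilde\pi)\ll_{\epsilon}C(\pi)^{\epsilon}.
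\end{equation}
The functional equation and Stirling's formula turn the first of these into
\begin{equation}
\label{eqn:left}
L(-a+it,\pi\times\pi')\ll_{a,\epsilon}\cC(t)^{\frac12+a+\epsilon}.
\end{equation}
Only $O(1)$ trivial zeros have $\beta\geq0$, so \cite[Proposition 5.7]{IK} gives, with multiplicity,
\begin{equation}
\label{eqn:local}
|\{\rho=\beta+i\gamma\colon L(\rho,\pi\times\pi')=0,\ \beta\geq0,\ |\gamma-t|\leq1\}|\ll\log\cC(t).
\end{equation}

\subsection{Nonnegativity}
Let $\pi_1,\ldots,\pi_J\in\bigcup_{n\geq1}\kF_n$, with repetitions allowed, and let $t_1,\ldots,t_J\in\R$. Let $\Pi$ be the isobaric sum of the $\pi_j\otimes|\det|^{it_j}$. Hoffstein and Ramakrishnan (\cite[Lemma a]{HR}; see also \cite[Lemma 3.1]{HarcosThorner}) showed that
\begin{equation}
\label{eqn:HR}
\log L(s,\Pi\times\tilde\Pi)=\sum_{j,k=1}^J\log L(s+it_j-it_k,\pi_j\times\tilde\pi_k)
\end{equation}
has nonnegative Dirichlet coefficients.

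\section{An inequality for Dirichlet coefficients}
\label{sec:coeff}

\begin{lemma}
\label{lem:CS}
Let $\pi_1,\ldots,\pi_R\in\kF_n$, with repetitions allowed, and let $\pi'\in\kF_{n'}$. If $m\geq1$ and $z_1,\ldots,z_R\in\CC$, then
\[
\Big|\sum_{j=1}^R z_j\mu_{\pi_j\times\pi'}(m)\Big|^2\leq\lambda_{\pi'\times\tilde\pi'}(m)\cdot\sum_{j,k=1}^R z_j\bar{z_k}\lambda_{\pi_j\times\tilde\pi_k}(m),
\]
and both factors on the right are nonnegative.
\end{lemma}

\begin{proof}
Put $\pi_0=\tilde\pi'$, and let $j,k$ run from $0$ to $R$. Apply \eqref{eqn:HR} with each pair $(\pi_j,t_j)$ repeated $h_j\geq1$ times. For each $m\geq2$, this gives
\[
\sum_{j,k}w_j\bar{w_k}\,b_{\pi_j\times\tilde\pi_k}(m)\geq0,\qquad w_j=h_jm^{-it_j}.
\]
The $w_j$ have arbitrary positive integer moduli and arbitrary arguments, so the positive multiples of such vectors are dense in $\CC^{R+1}$. Hence the matrix $[b_{\pi_j\times\tilde\pi_k}(m)]$ is positive semi-definite. So is $B(m)=[\eta_j\eta_kb_{\pi_j\times\tilde\pi_k}(m)]$, where $\eta_0=-1$ and $\eta_1=\cdots=\eta_R=1$.

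Let $c_{j,k}(m)$ be the $m$-th Dirichlet coefficient of $L(s,\pi_j\times\tilde\pi_k)^{\eta_j\eta_k}$. Then $c_{j,k}(1)=1$, and for $m\geq2$, exponentiation gives
\[
[c_{j,k}(m)]=\sum_{\ell\geq1}\frac{1}{\ell!}\sum_{\substack{m_1\cdots m_\ell=m\\ m_1,\ldots,m_\ell\geq2}}B(m_1)\circ\cdots\circ B(m_\ell),
\]
where $\circ$ is the entrywise product. Entrywise products of positive semi-definite matrices are positive semi-definite (the Schur product theorem), so $[c_{j,k}(m)]$ is positive semi-definite for every $m\geq1$. For $j,k\geq1$, we have
\[
c_{0,0}=\lambda_{\pi'\times\tilde\pi'},\qquad c_{j,0}=\mu_{\pi_j\times\pi'},\qquad c_{j,k}=\lambda_{\pi_j\times\tilde\pi_k}.
\]
The lemma is the Cauchy--Schwarz inequality for this Hermitian form, applied to the vectors $(0,z_1,\ldots,z_R)$ and $(1,0,\ldots,0)$.
\end{proof}

\section{Proof of Theorem \ref*{thm:main}}
\label{sec:proof}

Let $0\leq\sigma\leq1$, $0<\delta\leq\frac18$, $a>0$, and $Y\geq4$. In this section, implied constants may also depend on $\delta$ and $a$, and $\int_{(c)}$ denotes integration upwards along the vertical line with real part $c$. We factor $H=H_1H_2$, where
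\[
H_1=C(\pi')^nQ^{n'}T^{nn'[F:\Q]},\qquad H_2=Q^{2n}T^{n^2[F:\Q]}.
\]

If $\tilde\pi'\in\kF_n(Q)$, then we discard the zeros of $L(s,\tilde\pi'\times\pi')$ with $|\gamma|\leq1$. By \eqref{eqn:local}, they contribute $O(\log H)$ to the sum in Theorem \ref{thm:main}. List all other zeros counted by that sum, with multiplicity, as $\rho_j=\beta_j+i\gamma_j$ for $1\leq j\leq R$, and let $\pi_j\in\kF_n(Q)$ be the representation to which $\rho_j$ belongs. Write $r_j=r_{\pi_j\times\pi'}$. Thus $\sigma\leq\beta_j\leq1$, $|\gamma_j|\leq T$, and $|\rho_j-1|\geq1$ whenever $r_j=1$. It suffices to bound $R$, and we may assume that $R\geq1$.

\subsection{Detecting zeros}
Define
\[
\Phi_j(s)=\Big(\frac{s-1}{\rho_j-1}\Big)^{r_j}\frac{L(s,\pi_j\times\pi')}{s-\rho_j}\,Y^{s-\rho_j}e^{(s-\rho_j)^2},\qquad W_j(m)=\frac{1}{2\pi i}\int_{(3)}\frac{\Phi_j(s)}{m^{s}}\,ds,
\]
where the first factor of $\Phi_j$ is omitted if $r_j=0$. Since $L(\rho_j,\pi_j\times\pi')=0$, the function $\Phi_j$ is entire. It decays rapidly in vertical strips, so $W_j(m)$ may be computed on any vertical line.

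By absolute convergence and the substitution $w=s-\rho_j$,
\[
\sum_{m\geq1}\mu_{\pi_j\times\pi'}(m)W_j(m)=\frac{1}{2\pi i}\int_{(3)}\frac{\Phi_j(s)\,ds}{L(s,\pi_j\times\pi')}=\frac{1}{2\pi i}\int_{(3-\beta_j)}\Big(1+\frac{w}{\rho_j-1}\Big)^{r_j}Y^we^{w^2}\frac{dw}{w}.
\]
Move the last contour to $w=-1+it$. The residue at $w=0$ is $1$, and the new integrand has modulus at most $2e^{1-t^2}/Y$. The sum therefore differs from $1$ by at most $e/(\sqrt{\pi}\,Y)<\frac12$. Adding over $j$, we obtain
\[
\frac R2\leq\sum_{m\geq1}\Big|\sum_{j=1}^R W_j(m)\mu_{\pi_j\times\pi'}(m)\Big|.
\]
Lemma \ref{lem:CS} with $z_j=W_j(m)$, followed by the Cauchy--Schwarz inequality in $m$, now gives
\begin{equation}
\label{eqn:halasz}
\frac{R^2}{4}\leq L(1+2\delta,\pi'\times\tilde\pi')\sum_{j,k=1}^RG_{j,k},\qquad G_{j,k}=\sum_{m\geq1}\lambda_{\pi_j\times\tilde\pi_k}(m)\,m^{1+2\delta}\,W_j(m)\bar{W_k(m)}.
\end{equation}
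The series $G_{j,k}$ converges absolutely because $m^3W_j(m)$ is bounded for each $j$.

\subsection{The inner products}

\begin{lemma}
\label{lem:G}
If $1\leq j,k\leq R$, then
\[
G_{j,k}\ll H^{3\delta}Y^{2(1+\delta-\sigma)}\Big(\mathbf{1}_{\pi_j=\pi_k}e^{-|\gamma_j-\gamma_k|/2}+\frac{H^{\frac12+a}}{Y^{1+a}}\Big).
\]
\end{lemma}

\begin{proof}
On the lines $s=1+\delta+it$ and $s=-a+it$, we have $|s-\rho_j|\geq\min\{\delta,a\}$, and the first factor of $\Phi_j(s)$ has modulus at most $1+|s-\rho_j|$. Also, $1+|t|\leq2T(1+|t-\gamma_j|)$, and the Gaussian absorbs any fixed power of $1+|t-\gamma_j|$. Thus \eqref{eqn:right} and \eqref{eqn:left} give
\begin{equation}
\label{eqn:Phi}
\begin{aligned}
\Phi_j(1+\delta+it)&\ll H^{\delta}\,Y^{1+\delta-\sigma}e^{-|t-\gamma_j|},\\
\Phi_j(-a+it)&\ll H_1^{\frac12+a+\delta}\,Y^{-a-\sigma}e^{-|t-\gamma_j|}.
\end{aligned}
\end{equation}
For $t,u\in\R$, we have $1+|t-u|\leq3T(1+|t-\gamma_j|)(1+|u-\gamma_k|)$, so \eqref{eqn:left} also gives
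\begin{equation}
\label{eqn:Ljk}
L(-a-\delta+i(t-u),\pi_j\times\tilde\pi_k)\ll H_2^{\frac12+a+2\delta}e^{(|t-\gamma_j|+|u-\gamma_k|)/2}.
\end{equation}

In the definition of $G_{j,k}$, compute $W_j$ on the line with real part $3$ and $W_k$ on the line with real part $1+\delta$. Everything converges absolutely, and summing over $m$ first yields
\[
G_{j,k}=\frac{1}{2\pi}\int_{-\infty}^{\infty}\bar{\Phi_k(1+\delta+iu)}\,\Big(\frac{1}{2\pi i}\int_{(3)}\Phi_j(s)L(s-\delta-iu,\pi_j\times\tilde\pi_k)\,ds\Big)du.
\]
Move the inner contour to $\re(s)=-a$. By \eqref{eqn:Phi} and \eqref{eqn:Ljk}, the shifted double integral is
\[
\ll H^{\frac12+a+3\delta}Y^{1+\delta-a-2\sigma}\leq H^{3\delta}Y^{2(1+\delta-\sigma)}\frac{H^{\frac12+a}}{Y^{1+a}}.
\]
Since $\Phi_j$ is entire, the only possible pole is at $s=1+\delta+iu$, and it occurs only if $\pi_j=\pi_k$. By \eqref{eqn:right} and \eqref{eqn:Phi}, it then contributes
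\[
\frac{\mathrm{Res}_{s=1}L(s,\pi_j\times\tilde\pi_j)}{2\pi}\int_{-\infty}^{\infty}\Phi_j(1+\delta+iu)\bar{\Phi_k(1+\delta+iu)}\,du\ll H^{3\delta}Y^{2(1+\delta-\sigma)}e^{-|\gamma_j-\gamma_k|/2}.\qedhere
\]
\end{proof}

\subsection{Choice of parameters}
By \eqref{eqn:right}, we have $L(1+2\delta,\pi'\times\tilde\pi')\ll H^\delta$. By \eqref{eqn:local}, we have for each $j$ that
\[
\sum_{k\colon\pi_k=\pi_j}e^{-|\gamma_j-\gamma_k|/2}\ll\log H\ll H^\delta.
\]
Inserting Lemma \ref{lem:G} into \eqref{eqn:halasz} and dividing by $R$, we find that
\[
R\ll H^{5\delta}Y^{2(1+\delta-\sigma)}\Big(1+\frac{RH^{\frac12+a}}{Y^{1+a}}\Big).
\]
The number $R$ does not depend on $Y$, so we may take $Y=4(RH^{\frac12+a})^{1/(1+a)}$. Then
\begin{equation}
\label{eqn:final}
R\ll H^{5\delta}Y^{2(1+\delta-\sigma)}.
\end{equation}

First let $a=1/\delta$. Then $Y\leq4R^{\delta}H$, and \eqref{eqn:final} gives
\[
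R^{1-4\delta}\ll H^{2(1-\sigma)+7\delta},\qquad 0\leq\sigma\leq1.
\]
Next let $a=\delta$. Then $Y\leq4RH^{\frac12+\delta}$, and \eqref{eqn:final} gives
\[
R^{2\sigma-1-2\delta}\ll H^{1-\sigma+7\delta},\qquad \tfrac34\leq\sigma\leq1.
\]
In both cases the exponent of $R$ is at least $\frac14$, and the implied constant is independent of $\sigma$. Taking $\delta$ small in terms of $\epsilon$ proves both bounds in Theorem \ref{thm:main}.\qed

\end{document}
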